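\documentclass{article}
\usepackage[a4paper, margin=3cm]{geometry}
\usepackage[utf8]{inputenc}
\usepackage[english]{babel}
\usepackage{amsthm,amssymb,amsmath}
\usepackage{indentfirst}
\usepackage{enumerate}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{observation}[theorem]{Observation}
\newtheorem{problem}[theorem]{Problem}
\newtheorem{claim}[theorem]{Claim}

\newcommand{\zig}{\operatorname{zig}}
\newcommand{\tp}{\operatorname{top}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Xind}{\operatorname{Xind}}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cL}{\mathcal L}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}

\newenvironment{claimproof}{\trivlist\item[\hskip\labelsep\textit{Proof of the claim}.]\ignorespaces}{\hfill$\vartriangleleft$\endtrivlist}

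\title{Topological lower bounds force totally odd\\ clique subdivisions of linear order}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Haj\'os' conjecture is far from true: the largest clique subdivision in a $k$-chromatic graph can have order $k^{1/2+o(1)}$. We prove that for topological lower bounds on the chromatic number the conjecture holds up to a constant factor, even with parity constraints. Namely, there is a constant $C$ such that every graph whose box complex has $\mathbb Z_2$-index at least $Ct$ contains a totally odd subdivision of $K_t$. This covers the Lov\'asz bound, the Dol'nikov--K\v r\'i\v z bound, and all other bounds in the hierarchy of Matou\v sek and Ziegler. Earlier results of this kind were limited to special families, such as Kneser graphs, or to minors and immersions.

We also show that the theorem does not extend to the zigzag number, the combinatorial parameter normally used in place of the topological bounds. There are graphs with zigzag number at least $k$ whose clique subdivisions all have order at most $k^{1/2+o(1)}$.
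\end{abstract}

\section{Introduction}

\noindent
Throughout, graphs are finite and simple.

Haj\'os conjectured that every graph $G$ contains a subdivision of $K_{\chi(G)}$. Catlin~\cite{Catlin} found counterexamples, and Erd\H os and Fajtlowicz~\cite{EF} showed that there are $k$-chromatic graphs whose clique subdivisions all have order $O(\sqrt{k\log k})$. Liu and Luo~\cite{LL} recently proved that order $\Omega(\sqrt{k\log k})$ can always be attained. For totally odd subdivisions\footnote{A \emph{subdivision} of $K_t$ consists of $t$ vertices, the \emph{terminals}, and a path between each two of them, such that no internal vertex of a path is a terminal or lies on another path. It is \emph{totally odd} if all the paths have odd length. A graph with a totally odd subdivision of $K_t$ contains $K_t$ both as an odd minor and as a totally odd immersion.}, Kawarabayashi~\cite{K13} obtained order $\Omega(\sqrt k)$. Minors behave very differently. Hadwiger's conjecture and the Odd Hadwiger Conjecture are now also known to be false, but only by a constant factor; see \cite{KSSW,S22} and the account in~\cite{LL}.

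Simonyi and Zsb\'an~\cite{SZ} studied what becomes of such conjectures when $\chi(G)$ is replaced by a topological lower bound. These bounds originate in Lov\'asz's proof of Kneser's conjecture~\cite{Lovasz}. They were compared by Matou\v sek and Ziegler~\cite{MZ}, and later by Daneshpajouh and Meunier~\cite{DM}. The strongest bound in~\cite{MZ} is defined as follows.

A \emph{biclique} of $G$ is an ordered pair $(A,B)$ of disjoint non-empty vertex sets, its \emph{sides}, such that every vertex of $A$ is adjacent to every vertex of $B$. The bicliques form a poset $\Hom(K_2,G)$ under coordinatewise inclusion, with the involution $-(A,B)=(B,A)$. The \emph{$\mathbb Z_2$-index} of its order complex is the least $d$ for which this complex has a continuous map to the sphere $S^d$ that turns the involution into the antipodal map. It equals the $\mathbb Z_2$-index of the box complex $\mathsf B(G)$~\cite{Z}. We write $\tp(G)$ for this index plus two. Then
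\begin{equation}\label{eq:hierarchy}
\tp(G)\le \Xind(\Hom(K_2,G))+2\le \zig(G)\le\chi(G),
\end{equation}
where $\Xind$ is the cross-index and $\zig(G)$ is the zigzag number\footnote{Given a proper colouring of $G$ with integers, a \emph{zigzag} is a sequence of vertices with strictly increasing colours in which every term of odd index is adjacent to every term of even index. The number $\zig(G)$ is the minimum, over all proper colourings, of the number of terms in a longest zigzag.}. Every other lower bound in the hierarchy of~\cite{DM} is at most $\tp(G)$.

Answering a question from~\cite{SZ}, Steiner~\cite{Steiner} proved that $\zig(G)\ge k$ forces $K_{\lfloor k/2\rfloor+1}$ as an odd minor. Echeverr\'ia, Jim\'enez, Mishra, Pastine, Quiroz and Y\'epez~\cite{EJMPQY} obtained a totally odd immersion of the same order when $\zig(G)=\chi(G)=k$. Extending work in~\cite{SZ}, they also proved that every Kneser graph $G$ contains $K_{\chi(G)}$ as a totally odd subdivision. They considered it unlikely that Steiner's theorem has a counterpart for totally odd subdivisions. As far as we know, for an arbitrary graph with $\tp(G)\ge k$ nothing was known beyond the bounds in~\cite{K13,LL}, even with no parity condition. Our main result is that the counterpart does hold for $\tp(G)$.

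\begin{theorem}\label{theo:main}
There is a constant $C$ such that, for every $t\ge1$, every graph $G$ with $\tp(G)\ge Ct$ contains $K_t$ as a totally odd subdivision.
\end{theorem}

Complete graphs show that the linear dependence is best possible. The following consequence is immediate. Its first part applies, for instance, to Schrijver graphs and to iterated generalised Mycielskians of $K_2$.

\begin{corollary}\label{cor:main}
If $\chi(G)$ equals one of the topological lower bounds of~\cite{MZ}, then $G$ contains a totally odd subdivision of $K_{\lfloor\chi(G)/C\rfloor}$. The Kneser graph of any hypergraph with $2$-colourability defect at least $Ct$ contains a totally odd subdivision of $K_t$.
\end{corollary}

The general results in \cite{Steiner,EJMPQY} use topology only through the zigzag number. Our second theorem shows that Theorem~\ref{theo:main} cannot be proved in this way, and confirms the expectation in~\cite{EJMPQY} for that parameter.

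\begin{theorem}\label{theo:zig}
There are $n$-vertex graphs $G$ with $\zig(G)\ge n^{1-o(1)}$ in which every subdivision of a complete graph has at most $n^{1/2+o(1)}$ terminals.
\end{theorem}

By \eqref{eq:hierarchy} and Kawarabayashi's theorem, the exponent $1/2$ cannot be lowered. Theorems~\ref{theo:main} and~\ref{theo:zig} therefore determine, for every bound in the hierarchy of~\cite{DM} except the cross-index, the exponent with which it forces clique subdivisions. Our constant $C$ is very large, so Theorem~\ref{theo:main} does not recover the explicit bounds in \cite{Steiner,EJMPQY}. We leave the following open.

\begin{problem}
Does every graph $G$ contain $K_{\tp(G)}$ as a totally odd subdivision? Does Theorem~\ref{theo:main} hold with the cross-index in place of $\tp(G)$?
\end{problem}

To prove Theorem~\ref{theo:main}, we take a graph with no totally odd subdivision of $K_t$ and map its complex of bicliques to a sphere of dimension $O(t)$. A structure theorem reduces the task to bicliques lying in regions of size polynomial in $t$. We then cover these bicliques by a hierarchy of containers, and project the containers at random.

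Several ingredients come from earlier work. The basic container step is that of Kleitman and Winston~\cite{KW}. The index of a free complex has been bounded in terms of the logarithms of its numbers of vertices and maximal faces by Frick, Hosseini, Myzelev, Narnapatti and Vasileuski~\cite{FHMNV} and by Zhang~\cite{Zhang}; see also~\cite{FHV}. These are the closest relatives of Section~\ref{sec:local}. We do not use them, since we need a local statement with no logarithmic loss. In the structure theorem, the light edges and the greedy assignment of vertices to pairs follow Ossona de Mendez, Oum and Wood~\cite{OOW}; see also \cite[Section~3]{LL}. Parity is controlled through odd paths, as in~\cite{GGRSV,K13}, together with an exchange argument reminiscent of~\cite{RSV}.

The paper is arranged as follows. Section~\ref{sec:index} contains three reductions for the index. Section~\ref{sec:local} deals with bicliques in small regions, and Section~\ref{sec:structure} proves the structure theorem. We deduce Theorem~\ref{theo:main} in Section~\ref{sec:main} and prove Theorem~\ref{theo:zig} in Section~\ref{sec:zig}.

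We write $[n]=\{1,\dots,n\}$, and $N(v)$ is the set of neighbours of $v$. Subgraphs are \emph{disjoint} if they share no vertex. A graph is \emph{$d$-degenerate} if each of its non-empty subgraphs has a vertex of degree at most $d$.

\section{The index of a family of bicliques}\label{sec:index}

\noindent
A family $\cP$ of bicliques is \emph{symmetric} if $-\cP=\cP$. Its order complex $\|\cP\|$ has a simplex for each chain of $\cP$. A map $f$ is \emph{odd} if $f(-x)=-f(x)$ for all $x$. For symmetric $\cP$, let $\lambda(\cP)$ be the least $d$ for which there is a continuous odd map $\|\cP\|\to\mathbb R^d\setminus\{0\}$, with $\lambda(\emptyset)=0$. We put $\lambda(G)=\lambda(\Hom(K_2,G))$, so that $\lambda(G)=\tp(G)-1$.

\begin{observation}\label{obs:basic}
The following hold for symmetric families of bicliques.
\begin{enumerate}[(i)]
\item If there is an odd order-preserving map $\cP\to\cQ$, then $\lambda(\cP)\le\lambda(\cQ)$.
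\item $\lambda(\cP\cup\cQ)\le\lambda(\cP)+\lambda(\cQ)$.
\item If no member of $\cP$ is comparable with a member of $\cQ$, then $\lambda(\cP\cup\cQ)=\max\{\lambda(\cP),\lambda(\cQ)\}$.
\item If $\mathcal S$ is a family of vertex sets closed under taking subsets, then the bicliques with exactly one side in $\mathcal S$ form a family with $\lambda\le1$.
\item For an integer $h\ge1$, the bicliques with at most $h$ vertices have $\lambda\le h$, and those with a side of size less than $h$ have $\lambda\le 2h$.
\end{enumerate}
\end{observation}

\begin{proof}
Items (i) and (iii) are clear. For (ii), we may assume by (i) that $\cP$ and $\cQ$ are disjoint. Let $f,g$ be maps for $\cP,\cQ$. Write a point of $\|\cP\cup\cQ\|$ as $\alpha x+(1-\alpha)y$ with $x\in\|\cP\|$ and $y\in\|\cQ\|$, and send it to $(\alpha f(x),(1-\alpha)g(y))$. For (iv), send $(A,B)$ to $1$ if $A\in\mathcal S$ and to $-1$ otherwise. Comparable bicliques receive the same value. For (v), the bicliques with a given number of vertices form an antichain, which has $\lambda\le1$. Both statements now follow from (ii) and (iv).
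\end{proof}

\begin{lemma}\label{lem:reductions}
Let $G$ be a graph and $k,s$ be positive integers.
\begin{enumerate}[(a)]
\item Either $\lambda(G)\le 2k$, or $G$ has a $k$-connected subgraph $H$ with $\lambda(G)\le\lambda(H)+2k$.
\item If $G[W]$ is $k$-colourable, then $\lambda(G)\le\lambda(G-W)+k$.
\item Suppose $G=G_0\cup G_1$, where $G_1$ is $(s-1)$-degenerate. Let $\cL$ be the family of bicliques of $G$ whose vertices lie in a ball of radius $6$ of $G_0$. Then $\lambda(G)\le\lambda(\cL)+8s$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) A biclique with both sides of size at least $k$ spans a $k$-connected subgraph. The union of two $k$-connected graphs with $k$ common vertices is $k$-connected. So such a biclique lies in a unique maximal $k$-connected subgraph, and comparable ones lie in the same subgraph. Now apply Observation~\ref{obs:basic}(ii), (iii) and (v).

(b) The bicliques with both sides contained in $W$ have $\lambda\le k-1$ by~\eqref{eq:hierarchy}. Those with exactly one side contained in $W$ have $\lambda\le1$. On the others, $(A,B)\mapsto(A\setminus W,B\setminus W)$ is an odd order-preserving map to $\Hom(K_2,G-W)$.

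(c) Any $n\ge1$ vertices span fewer than $sn$ edges of $G_1$. Consider a biclique $(A,B)$ with $|A|,|B|\ge4s$. Let $A^*$ consist of the vertices of $A$ with at least $2s$ neighbours in $B$ in the graph $G_0$, and define $B^*$ symmetrically. If $A^*$ were empty, then $4s$ vertices from each side would span more than $8s^2$ edges of $G_1$. So $A^*\neq\emptyset$, and likewise $B^*\ne\emptyset$.

Given $a\in A^*$ and $b\in B^*$, take $2s$ of the $G_0$-neighbours of $a$ in $B$ and $2s$ of the $G_0$-neighbours of $b$ in $A$. The $4s^2$ edges between these two sets cannot all lie in $G_1$. Hence $a$ and $b$ are at distance at most $3$ in $G_0$, and so $(A^*,B^*)\in\cL$. The map $(A,B)\mapsto(A^*,B^*)$ is odd and order-preserving. The remaining bicliques have $\lambda\le 8s$.
\end{proof}

\section{Bicliques in small regions}\label{sec:local}

\noindent
This section contains the topological part of the proof.

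\begin{theorem}\label{theo:local}
For every integer $c\ge1$ there is a constant $C_c$ with the following property. Let $t\ge3$, and let $G$ be a graph with no totally odd subdivision of $K_t$. Let $\mathcal R$ be a family of vertex sets of size at most $t^c$, with each vertex in at most $t^c$ of them. Then the family $\cL$ of bicliques whose vertices lie in a member of $\mathcal R$ satisfies $\lambda(\cL)\le C_ct$.
\end{theorem}

Our plan is to put each biclique $(A,B)$ inside a pair $(X,Y)$ taken from a short list, where $X$ is almost completely joined to $Y$. Then $X\cap Y$ is almost a clique, so it is small, and the vector $\mathbf 1_X-\mathbf 1_Y$ remembers which side is which. We do this at a sequence of scales. A biclique moves down one scale if a few of its containers have a small intersection. Along a chain of bicliques that do not move down, the vectors all correlate with a single vector, and a random projection keeps their convex hull away from the origin. The dimensions needed at the different scales form a geometric series.

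We only use the absence of subdivisions through the following lemma.

\begin{lemma}\label{lem:dense}
Let $S\subseteq V(G)$ with $|S|\ge2t$. Suppose that $|S\setminus N(v)|\le\theta$ for all $v\in S$, where $\theta\le\min\{|S|/10,\ |S|^2/(10t^2)\}$. Then $G$ contains a totally odd subdivision of $K_t$.
\end{lemma}

\begin{proof}
There are at most $\theta|S|/2$ non-adjacent pairs in $S$, and each lies in a random $t$-subset of $S$ with probability at most $t^2/|S|^2$. So some $t$-set $T\subseteq S$ has at most $|S|/20$ non-adjacent pairs. We join each such pair $a,b$ by a path $axyb$, choosing an unused $x\in S\cap N(a)$ and then an unused $y\in S\cap N(x)\cap N(b)$. This is possible because at most $t+|S|/10$ vertices are ever used, counting $T$, and $t+|S|/10+2\theta<|S|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:local}]
Implicit constants in this proof depend only on $c$. Put $\varepsilon=1/(2c)$. Fix an integer $R\ge2$, depending only on $c$, such that $r=1+\lceil\log_{4/3}R\rceil$ satisfies $2r\le R^\varepsilon$. Let $J\ge0$ be the least integer with $32tR^J\ge2t^c$. For $0\le j\le J$ set
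\[
K_j=32R^{J-j},\qquad m_j=K_jt,\qquad b_j=t/K_j^{\varepsilon}.
\]
Since $K_j=O(t^c)$, we have $b_j=\Omega(\sqrt t)$ and $\log m_j=O(b_j)$. Also $b_{j+1}=R^\varepsilon b_j\ge 2rb_j$, so $\sum_jb_j\le2t$. For $j<J$ set
\[
x_j=m_{j+1}/8\ge4t,\qquad \theta_j=\min\{x_j/10,\ x_j^2/(10t^2)\},\qquad f_j=m_j/\theta_j.
\]
Then $1\le\theta_j\le K_j^2$ and $f_j=O(1+t/K_j)$. A set of size at most $m_j$ has at most $(em_j/f_j)^{f_j}=(e\theta_j)^{f_j}$ subsets of size at most $f_j$, and
\begin{equation}\label{eq:entropy}
f_j\log(e\theta_j)=O\big((1+t/K_j)\log K_j\big)=O(b_j).
\end{equation}

A \emph{signed set} is a pair $\Gamma=(X,Y)$ of vertex sets, not necessarily disjoint. Inclusions and intersections are taken coordinatewise. We write $|\Gamma|=|X|+|Y|$, $-\Gamma=(Y,X)$ and $v(\Gamma)=\mathbf 1_X-\mathbf 1_Y\in\mathbb R^{V(G)}$. A vertex \emph{occurs} in $\Gamma$ if it lies in $X\cup Y$. Note that
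\[
\|v(\Gamma)\|^2\le|\Gamma|\qquad\text{and}\qquad\langle v(I),v(\Gamma)\rangle=|I\cap\Gamma|-|I\cap-\Gamma|.
\]

We define symmetric families $\cC_0,\dots,\cC_J$ of signed sets, where the members of $\cC_j$ have size at most $m_j$. Let $\cC_0=\{(\Omega,\Omega):\Omega\in\mathcal R\}$. Suppose $\cC_j$ is defined and $j<J$. For each $(X,Y)\in\cC_j$ and each $F\subseteq X$ with $|F|\le f_j$, put
\[
Y'=\{y\in Y: F\subseteq N(y)\},\qquad X'=\{x\in X:|Y'\setminus N(x)|\le\theta_j\}.
\]
Let $\cD_j$ consist of all the resulting pairs $(X',Y')$ and $(Y',X')$. Let $\cI_j$ consist of all intersections of $r$ members of $\cD_j$, with repetitions allowed. Finally, let $\cC_{j+1}$ consist of the members of $\cI_j$ of size at most $m_{j+1}$.

\begin{claim}\label{claim:containers}
Let $j<J$. Every biclique contained in a member of $\cC_j$ is contained in a member of $\cD_j$. Every $\Gamma\in\cD_j$ satisfies $|\Gamma\cap-\Gamma|\le m_{j+1}/4$.
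\end{claim}

\begin{claimproof}
Let $(A,B)\subseteq(X,Y)\in\cC_j$. Start with $F=\emptyset$. While some $a\in A$ satisfies $|Y'\setminus N(a)|>\theta_j$, add $a$ to $F$. Each step removes more than $\theta_j$ vertices from $Y'$, so we finish with $|F|\le f_j$. At that point $A\subseteq X'$, and $B\subseteq Y'$ because $F\subseteq A$.

For the second statement, let $S=X'\cap Y'$ for any of the pairs $(X',Y')$ above. Each $v\in S$ satisfies $|S\setminus N(v)|\le\theta_j$. So Lemma~\ref{lem:dense} gives $|S|<x_j$, and $|\Gamma\cap-\Gamma|=2|S|$.
\end{claimproof}

For a family $\mathcal F$ of signed sets, let $\mu(\mathcal F)$ be the largest number of its members in which one vertex occurs.

\begin{claim}\label{claim:count}
For $j<J$, both $\mu(\cD_j)$ and $\mu(\cI_j)$ are at most $e^{O(b_j)}$.
\end{claim}

\begin{claimproof}
By~\eqref{eq:entropy} there is $M=O(1)$ such that $\mu(\cC_0)\le t^c\le e^{Mb_0}$ and $2(e\theta_j)^{f_j}\le e^{Mb_j}$ for all $j<J$. If $\mu(\cC_j)\le e^{Mb_j}$, then $\mu(\cD_j)\le e^{2Mb_j}$, and
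\[
\mu(\cC_{j+1})\le\mu(\cI_j)\le\mu(\cD_j)^r\le e^{2rMb_j}\le e^{Mb_{j+1}}.
\]
The claim follows by induction.
\end{claimproof}

Let $\cL_j$ be the family of bicliques contained in a member of $\cC_j$, and let $\cM_j=\cL_j\setminus\cL_{j+1}$. Then $\cL=\cL_0\subseteq\cM_0\cup\dots\cup\cM_{J-1}\cup\cL_J$, and $\lambda(\cL_J)\le m_J=32t$. By Observation~\ref{obs:basic}, it suffices to prove that $\lambda(\cM_j)=O(b_j)$ for each $j<J$.

Fix $j$. For each $\sigma\in\cM_j$ choose $\Gamma_\sigma\in\cD_j$ containing $\sigma$, in such a way that $\Gamma_{-\sigma}=-\Gamma_\sigma$. Put $\gamma=1/(4\sqrt R)$. Call a pair $(I,\Gamma)\in\cI_j\times\cD_j$ \emph{aligned} if
\[
\langle v(I),v(\Gamma)\rangle\ge\gamma\,\|v(I)\|\,\|v(\Gamma)\|>0.
\]

\begin{claim}\label{claim:aligned}
For every non-empty chain in $\cM_j$ there is $I\in\cI_j$ such that $(I,\Gamma_\sigma)$ is aligned for every $\sigma$ in the chain.
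\end{claim}

\begin{claimproof}
Let $\tau$ be the least element of the chain. An intersection of at most $r$ of the sets $\Gamma_\sigma$, with $\sigma$ in the chain, contains $\tau$. As $\tau\notin\cL_{j+1}$, it has size greater than $m_{j+1}=m_j/R$.

Start with $I=\Gamma_\tau$. While some $\sigma$ in the chain has $|I\cap\Gamma_\sigma|<\frac34|I|$, replace $I$ by $I\cap\Gamma_\sigma$. Since $(3/4)^{r-1}\le1/R$, there are fewer than $r-1$ replacements. So the final $I$ belongs to $\cI_j$ and has $|I|>m_{j+1}$. For $\sigma$ in the chain and $\Gamma=\Gamma_\sigma$, Claim~\ref{claim:containers} gives
\[
|I\cap-\Gamma|\le|I\setminus\Gamma|+|\Gamma\cap-\Gamma|\le\tfrac14|I|+\tfrac14|I|.
\]
Hence $\langle v(I),v(\Gamma)\rangle\ge|I|/4$, whereas $\|v(I)\|\,\|v(\Gamma)\|\le\sqrt{|I|m_j}\le\sqrt R\,|I|$.
\end{claimproof}

Give each vertex $u$ an independent standard Gaussian vector $g_u\in\mathbb R^d$, where $d$ is chosen below. For a signed set $\Gamma$, let $h(\Gamma)$ be the vector of signs of the coordinates of $\sum_uv(\Gamma)_u\,g_u$. Thus $h(-\Gamma)=-h(\Gamma)$.

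A random hyperplane through the origin separates two vectors at angle $\varphi$ with probability $\varphi/\pi$. So, if $(I,\Gamma)$ is aligned, then $h(I)$ and $h(\Gamma)$ agree in each coordinate independently with probability at least $1-\arccos(\gamma)/\pi\ge1/2+\gamma/\pi$. By Hoeffding's inequality, the event $\langle h(I),h(\Gamma)\rangle\le0$ has probability at most $p=\exp(-2d\gamma^2/\pi^2)$.

This event depends only on the vectors $g_u$ of the at most $2m_j$ vertices occurring in $I$ or $\Gamma$. The two members of an aligned pair have a vertex in common, so each vertex occurs in at most $2m_j\mu(\cI_j)\mu(\cD_j)$ aligned pairs. By Claim~\ref{claim:count}, each event is therefore mutually independent of all but at most $\Delta=e^{O(b_j)}$ of the others. Choose $d=O(b_j)$ so that $ep(\Delta+1)\le1$. The Lov\'asz Local Lemma~\cite[Chapter~5]{AS} then gives vectors $g_u$ for which $\langle h(I),h(\Gamma)\rangle>0$ for all aligned pairs.

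Send each $\sigma\in\cM_j$ to $h(\Gamma_\sigma)$, and extend affinely over simplices. This gives a continuous odd map $\|\cM_j\|\to\mathbb R^d$. By Claim~\ref{claim:aligned}, the image of each simplex lies in an open half-space $\{z:\langle h(I),z\rangle>0\}$. So the map avoids the origin, and $\lambda(\cM_j)\le d=O(b_j)$.
\end{proof}

\section{Highly connected graphs with no totally odd subdivision}\label{sec:structure}

\noindent
In this section we prove the structure theorem that provides the regions for Theorem~\ref{theo:local}.

\begin{theorem}\label{theo:structure}
There is an integer $c\ge1$ such that the following holds for all $t\ge3$, with $s=t+1$. Every $2s$-connected graph $G$ with no totally odd subdivision of $K_t$ has a vertex set $W$ such that $G[W]$ is $(2s+1)$-colourable, and $G-W$ is the union of a graph of maximum degree at most $t^c$ and an $(s-1)$-degenerate graph.
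\end{theorem}

We will take $W$ as large as possible. This makes every large set outside $W$ either well linked by odd paths through $W$, or attached to many pieces in which the parity of a path can be chosen freely. We use this to show that, outside $W$, few vertices have $s$ neighbours in any given set.

Besides Menger's theorem, we need the following facts. An \emph{$S$-path} is a path with two distinct ends in $S$ and no internal vertex in $S$.
\begin{enumerate}[(F1)]
\item For every vertex set $S$ of a graph and every $N\ge1$, there are $N$ disjoint odd $S$-paths, or some set of at most $2N-2$ vertices meets all odd $S$-paths \cite[Lemma~11]{GGRSV}.
\item A graph of average degree at least $4k$ has a $k$-connected subgraph~\cite{Mader}.
\item Every $10k$-connected graph is \emph{$k$-linked}: any $k$ disjoint pairs of vertices can be joined by disjoint paths \cite[Corollary~1.3]{TW}.
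\item A connected graph that is not $2s$-colourable has an odd cycle of length greater than $2s$. Indeed, colour each vertex by its depth modulo $2s$ in a depth-first search tree. A monochromatic edge closes such a cycle.
\end{enumerate}

For the rest of the section, fix $t$, $s$ and $G$ as in Theorem~\ref{theo:structure}.

\subsection{Switches and clusters}

Let $X\subseteq V(G)$. An \emph{$X$-switch} is a pair $(D,E)$ with $D\subseteq V(G)\setminus X$ and $E\subseteq X$, such that every two vertices of $E$ are joined both by an odd path and by an even path with all internal vertices in $D$. We call $D$ its \emph{interior}, the vertices of $E$ its \emph{ends}, and $|E|$ its \emph{order}. Switches are \emph{disjoint} if their sets $D\cup E$ are pairwise disjoint.

\begin{lemma}\label{lem:switches}
A family of $X$-switches of order at least $t$ with pairwise disjoint interiors has at most $\binom{|X|}2$ members.
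\end{lemma}

\begin{proof}
Take the switches in turn, and assign each to a pair of its ends that has no switch assigned yet. If there are more than $\binom{|X|}2$ switches, then one of them finds all its pairs taken. Odd paths through the switches assigned to these pairs give a totally odd subdivision of $K_t$.
\end{proof}

Let $H$ be a graph and $\cQ$ a family of disjoint paths in $H$, each with a label. Different paths may have the same label. A subgraph \emph{carries} a label if it contains a path of $\cQ$ with that label. A \emph{cluster} is a connected subgraph together with a set of $s$ labels that it carries. Clusters are \emph{disjoint} if their subgraphs are disjoint and their label sets are disjoint.

\begin{lemma}\label{lem:clusters}
Suppose there are no $N$ disjoint clusters. Then there are a set $Z\subseteq V(H)$ with $|Z|<N$ and a set $L$ of at most $4s^2N$ labels, such that every path of $\cQ$ with a label outside $L$ avoids $Z$, and every component of $H-Z$ carries fewer than $s$ labels outside $L$.
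\end{lemma}

\begin{proof}
We first choose disjoint clusters greedily. Let $U$ and $L_0$ be the sets of vertices and labels of those chosen so far. We maintain that every path of $\cQ$ with a label outside $L_0$ avoids $U$.

Suppose some component of $H-U$ carries $s$ labels outside $L_0$. Start from a path in it with such a label. Repeat the following $s-1$ times: take a shortest path in $H-U$ from the subgraph built so far to a member of $\cQ$ whose label is neither in $L_0$ nor already chosen, and add both paths. We obtain a cluster whose vertex set can be partitioned into at most $2s$ paths. Every member of $\cQ$ that it meets has its label in $L_0$ or among the $s$ chosen labels, so the invariant is preserved. When this process stops, $|L_0|<sN$, the set $U$ is partitioned into fewer than $2sN$ paths, and each component of $H-U$ carries fewer than $s$ labels outside $L_0$.

Next we scan these paths one by one, starting with $L_1=L_0$ and $Z=\emptyset$. Say that a subpath \emph{sees} a label if it has a neighbour in a component of $H-U$ that carries the label. If possible, take the shortest initial segment of the unscanned part of the current path that sees $s$ labels outside $L_1$; otherwise move to the next path. This segment, together with at most $s$ components of $H-U$, forms a cluster with those $s$ labels. Add all labels carried by these components to $L_1$, add the last vertex of the segment to $Z$, and continue after that vertex.

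The clusters found in the scan are disjoint, so $|Z|<N$. Each of them adds at most $s^2$ labels to $L_1$. At the end, $U\setminus Z$ is partitioned into fewer than $(2s+1)N$ subpaths, each of which sees fewer than $s$ labels outside $L_1$. Let $L$ consist of $L_1$ and all labels seen by these subpaths. Then $|L|\le sN+s^2N+s(2s+1)N\le4s^2N$.

A path of $\cQ$ with a label outside $L$ lies in a component of $H-U$ that has no neighbour in $U\setminus Z$. This component is also a component of $H-Z$, and the lemma follows.
\end{proof}

\subsection{A largest colourable subgraph}

Let $W$ be a largest vertex set such that $G[W]$ is $(2s+1)$-colourable, and fix a proper colouring of $G[W]$ with colours in $[2s+1]$. For $i\in[t]$, let $W_i$ be the set of vertices with colour $2i-1$ or $2i$.

\begin{lemma}\label{lem:exchange}
Let $N\ge s$ and $i\in[t]$, and let $S\subseteq X\subseteq V(G)\setminus W$ with $|S|\ge2s^3N^2$. Then there are $N$ disjoint odd $S$-paths with all internal vertices in $W_i$, or there are $N$ disjoint $X$-switches of order $s$.
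\end{lemma}

\begin{proof}
We assume that neither outcome holds, and find a colourable set larger than $W$.

By (F1), some set $Z_1$ with $|Z_1|<2N$ meets all odd $S$-paths in $G[S\cup W_i]$. In particular, $S_1=S\setminus Z_1$ is independent. Let $K$ be a component of $G[W_i\setminus Z_1]$. If two vertices of $K$ with different colours are adjacent to $p\in S_1$ and $p'\in S_1$ respectively, then $p=p'$, since otherwise an odd $S$-path avoids $Z_1$. So there are two possibilities. Either all vertices of $K$ with a neighbour in $S_1$ have the same colour, or $K$ has exactly one neighbour $p$ in $S_1$, and $p$ is adjacent to both colours in $K$. In the second case we say that $K$ is \emph{private} to $p$. We then choose a path in $K$ between two neighbours of $p$ of different colours, and label it $p$. This path forms an odd cycle with $p$.

Let $\cQ$ be the family of these labelled paths, in the graph $H=G-X$. Every cluster is an $X$-switch whose ends are its labels. To see this, let $Q,Q'\in\cQ$ lie in the cluster and have distinct labels $p,p'$. Take a shortest path from $Q$ to $Q'$ in the cluster, and extend it along $Q'$ to $p'$. At the other end we can reach $p$ in either direction around the odd cycle formed by $Q$ and $p$, which gives both parities. Hence there are no $N$ disjoint clusters. Let $Z_2$ and $L$ be the sets given by Lemma~\ref{lem:clusters}.

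Call a component of $G-(X\cup Z_2)$ \emph{wild} if it is not $2s$-colourable.

\begin{claim}
There are at most $s^2N^2$ wild components.
\end{claim}

\begin{claimproof}
By (F4), a wild component has an odd cycle of length greater than $2s$. As $G$ is $2s$-connected, there are $2s$ disjoint paths from this cycle to $X\cup Z_2$. So the component is the interior of an $(X\cup Z_2)$-switch of order $2s$, which we fix.

Take a maximal family of disjoint $X$-switches of order $s$, each obtained from one of these switches by discarding some ends. It has fewer than $N$ members. Let $Z_3$ be the set of their ends. The switch of any other wild component has fewer than $s$ ends in $X\setminus Z_3$, and so more than $s$ ends in $Z_2\cup Z_3$. By Lemma~\ref{lem:switches}, the number of wild components is at most $N+\binom{(s+1)N}2\le s^2N^2$.
\end{claimproof}

Let $S_2$ consist of those $p\in S_1\setminus L$ for which no component private to $p$ meets $Z_2$ or a wild component. A private component that avoids $Z_2$ lies, with its labelled path, in a single component of $G-(X\cup Z_2)$. Each wild component carries fewer than $s$ labels outside $L$. Therefore
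\[
|S_2|\ge|S|-2N-4s^2N-N-s^3N^2>3N>|Z_1|+|Z_2|.
\]
So $W'=(W\setminus(Z_1\cup Z_2))\cup S_2$ is larger than $W$. We obtain a contradiction by colouring $G[W']$ with $2s+1$ colours.

First swap the colours $2i-1$ and $2i$ on some non-private components of $G[W_i\setminus Z_1]$, so that none of these components has a vertex of colour $2i$ adjacent to $S_1$. The colouring of $W\setminus Z_1$ remains proper. Let $U$ be the union of the non-wild components of $G-(X\cup Z_2)$. There is no edge between $U$ and $W\setminus(U\cup Z_2)$. So we can recolour $W'\cap U$ using only the $2s$ colours other than $2i$. Every component private to a vertex of $S_2$ lies in $U$. Thus no neighbour of $S_2$ in $W'$ now has colour $2i$, and we give this colour to the independent set $S_2$.
\end{proof}

\subsection{Vertices with many neighbours in a set}

\begin{lemma}\label{lem:sparse}
There is $\beta=t^{O(1)}$, with $\beta\ge1$, such that the following holds. If $Y,P\subseteq V(G)\setminus W$ are disjoint, and every vertex of $P$ has at least $s$ neighbours in $Y$, then $|P|\le\beta|Y|$.
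\end{lemma}

\begin{proof}
Set
\[
N_1=2t^4,\quad d=8s^3N_1^2,\quad y=d+1,\quad N_2=y^2,\quad q=2s^3N_2^2,\quad \beta=d+qy^2,
\]
and suppose that $|P|>\beta|Y|$. We build a graph $J$ on $Y$, starting with no edges. Take the vertices $p\in P$ in turn. If $p$ has two neighbours in $Y$ that are not yet adjacent in $J$, join one such pair by an edge $e$ and put $p_e=p$. Every path of $J$ gives an even path of $G$, by replacing each edge $e$ with the two edges through $p_e$.

\begin{claim}\label{claim:degenerate}
The graph $J$ is $d$-degenerate.
\end{claim}

\begin{claimproof}
Otherwise, by (F2), $J$ has a $(d/4)$-connected subgraph $J'$. Let $S=V(J')$ and $X=S\cup\{p_e:e\in E(J')\}$. Call an odd $S$-path of $G$ \emph{useful} if it has at most two vertices in $X\setminus S$.

Suppose first that there are $\binom t2$ disjoint useful paths. Delete from $J'$ the fewer than $t^2$ edges $e$ for which $p_e$ lies on one of them. What remains is $12t^2$-connected. In it, choose $t$ terminals and $t-1$ neighbours of each terminal, all distinct from each other and from the ends of the useful paths. After the terminals are deleted, the graph is $t(t-1)$-linked by (F3). Allocate a different useful path to each pair of terminals, and link its two ends to a chosen neighbour of each terminal of the pair, using every chosen neighbour once. In $G$, each pair of terminals is now joined by an even path, a useful path and another even path. This is a totally odd subdivision of $K_t$, a contradiction.

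So there are no $\binom t2$ disjoint useful paths. Since $|S|>d/4=2s^3N_1^2$, Lemma~\ref{lem:exchange} gives $N_1$ disjoint $X$-switches of order $s$. Define the \emph{anchors} of a vertex $x\in X$ to be $x$ itself if $x\in S$, and the two ends of $e$ if $x=p_e$.

We choose disjoint useful paths greedily, using each switch at most once. Let $A$ be the set of ends of the paths chosen so far. Suppose an unused switch has two different ends with respective anchors $v\ne v'$ outside $A$. Then a path of the right parity through this switch extends to a useful path from $v$ to $v'$, disjoint from the earlier ones, and we add it. The process stops with fewer than $\binom t2$ paths, so $|A|<t^2$.

Discard the used switches, and those having an end with all its anchors in $A$. We discard at most $\binom t2+|A|+\binom{|A|}2\le t^4$ switches, so at least $t^4$ remain. In a remaining switch every end has an anchor outside $A$. As the process has stopped, all these anchors are one and the same vertex $v$. So at least $s-1=t$ of the ends have the form $p_{va}$ with $a\in A$, and their vertices $a$ are distinct. Moving these ends into the interior gives an $A$-switch of order at least $t$. We thus obtain $t^4>\binom{|A|}2$ such switches with disjoint interiors, contrary to Lemma~\ref{lem:switches}.
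\end{claimproof}

Order $Y$ so that each vertex has at most $d$ earlier neighbours in $J$. At most $d|Y|$ vertices of $P$ are of the form $p_e$. For every other $p\in P$, the set $N(p)\cap Y$ is a clique of $J$, so it consists of its last vertex and some earlier neighbours of that vertex. By averaging over this last vertex, we find $Y'\subseteq Y$ and $P'\subseteq P$ such that $|Y'|\le y$, $|P'|>qy^2$, and every vertex of $P'$ has at least $s$ neighbours in $Y'$.

Take the vertices of $P'$ in turn, and assign each to a pair of its neighbours in $Y'$ that has received fewer than $q$ vertices. Some vertex cannot be assigned. Let $a_1,\dots,a_t$ be $t$ of its neighbours in $Y'$. We obtain pairwise disjoint sets $P_{ij}\subseteq P'$ for $1\le i<j\le t$, where $P_{ij}$ consists of $q$ common neighbours of $a_i$ and $a_j$.

Now let $X=Y'\cup P'$, and consider a family of disjoint $X$-switches of order $s$. At most $y$ of them have an end in $Y'$. For each of the others, choose distinct neighbours in $Y'$ for its $s$ ends, and move the old ends into the interior. This gives $Y'$-switches of order $s$ with disjoint interiors. By Lemma~\ref{lem:switches}, the family has at most $y+\binom y2<N_2$ members. Hence Lemma~\ref{lem:exchange} gives, for all $i<j$, a family $\cP_{ij}$ of $t$ disjoint odd $P_{ij}$-paths with all internal vertices in $W_i$.

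\begin{claim}\label{claim:star}
For each $i<t$ there are internally disjoint odd paths from $a_i$ to $a_{i+1},\dots,a_t$, with all internal vertices in $W_i\cup\bigcup_{j>i}P_{ij}$.
\end{claim}

\begin{claimproof}
If a member of $\cP_{ij}$ is a single edge $pp'$, use the path $a_ipp'a_j$. Let $\Lambda$ be the set of the remaining indices $j>i$. For $j\in\Lambda$, each path of $\cP_{ij}$ has one end, its \emph{start}, whose neighbour on the path has colour $2i-1$. The neighbour of the other end, its \emph{finish}, has colour $2i$. Let $H$ be the union, over $j\in\Lambda$, of the paths of $\cP_{ij}$ and the edges from $a_j$ to their starts.

A set of fewer than $|\Lambda|$ vertices misses some $a_j$ with $j\in\Lambda$, and also misses one of the $t$ paths of $\cP_{ij}$. By Menger's theorem, $H$ therefore has $|\Lambda|$ disjoint paths from $\{a_j:j\in\Lambda\}$ to the set of finishes. In $H$, starts have degree two and finishes have degree one. None of our paths enters a second start, since its next vertex would be the first vertex of one of the paths. So the path from $a_j$ has the form $a_j\,p\,u\cdots u'\,p'$, where $u\cdots u'$ is a path of $G[W_i]$ from colour $2i-1$ to colour $2i$. Adding the edge $p'a_i$ gives an odd path from $a_j$ to $a_i$.
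\end{claimproof}

The sets $W_i\cup\bigcup_{j>i}P_{ij}$ are pairwise disjoint and contain none of $a_1,\dots,a_t$. So the paths of Claim~\ref{claim:star} form a totally odd subdivision of $K_t$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:structure}]
Let $\beta$ be as in Lemma~\ref{lem:sparse}, and put $\Delta=16s\beta(\beta+1)=t^{O(1)}$. We show that every non-empty subgraph $H$ of $G-W$ has a vertex of degree less than $s$, or an edge whose ends both have degree at most $\Delta$ in $H$.

Suppose that $H$ has neither, and let $n=|V(H)|$. Call a vertex \emph{high} if its degree in $H$ exceeds $\Delta$. Every other vertex has at least $s$ high neighbours. So by Lemma~\ref{lem:sparse} there are at least $n/(\beta+1)$ high vertices. Put each vertex of $H$ into a set $Y$ independently with probability $\rho=1/(4\beta(\beta+1))$. Let $P$ be the set of high vertices outside $Y$ with at least $s$ neighbours in $Y$. The number of neighbours in $Y$ of a high vertex is binomial with mean greater than $4s\ge16$. By Chebyshev's inequality, it is less than $s$ with probability at most $1/9$. Hence a high vertex lies in $P$ with probability at least $1/2$, and
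\[
\mathbb E\big(|P|-\beta|Y|\big)\ge\frac n{2(\beta+1)}-\frac n{4(\beta+1)}>0.
\]
This contradicts Lemma~\ref{lem:sparse}.

We now dismantle $G-W$. At each step we either delete a vertex of current degree less than $s$ and put its remaining edges in $G_1$, or delete an edge whose ends both have current degree at most $\Delta$ and put it in $G_0$. The graph $G_1$ is $(s-1)$-degenerate. When a vertex receives its first edge of $G_0$, it has at most $\Delta$ edges left, so $G_0$ has maximum degree at most $\Delta$.
\end{proof}

\section{Proof of Theorem~\ref{theo:main}}\label{sec:main}

\noindent
It suffices to show that $\lambda(G)=O(t)$ whenever $t\ge3$ and $G$ has no totally odd subdivision of $K_t$. Put $s=t+1$. By Lemma~\ref{lem:reductions}(a), we may assume that $G$ has a $2s$-connected subgraph $H$ with $\lambda(G)\le\lambda(H)+4s$.

Theorem~\ref{theo:structure} gives a set $W\subseteq V(H)$ inducing a $(2s+1)$-colourable subgraph, and a decomposition $H-W=G_0\cup G_1$, where $G_0$ has maximum degree at most $t^c$ and $G_1$ is $(s-1)$-degenerate. Let $\cL$ be the family of bicliques of $H-W$ whose vertices lie in a ball of radius $6$ of $G_0$. By Lemma~\ref{lem:reductions}(b) and (c),
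\[
\lambda(G)\le 4s+(2s+1)+8s+\lambda(\cL).
\]
Each of these balls has at most $t^{7c}$ vertices, and each vertex lies in at most $t^{7c}$ of them. Theorem~\ref{theo:local}, applied to $H-W$, gives $\lambda(\cL)\le C_{7c}\,t$. Since $c$ is an absolute constant, $\tp(G)=\lambda(G)+1=O(t)$. \qed

\section{Proof of Theorem~\ref{theo:zig}}\label{sec:zig}

\noindent
Our graph is a union of $n^{o(1)}$ random complete bipartite graphs. There are enough of them that every ordering of the vertices alternates many times on one of them. However, they are too sparse to create a large set with few non-adjacent pairs.

Let $n$ be large, take logarithms to base $2$, and set
\[
k=20\lceil\log n\rceil,\qquad j=\Big\lceil\sqrt{\log n/\log\log n}\,\Big\rceil,\qquad q=\lceil kn^{2/j}\rceil.
\]
Both $q$ and $(4k)^j$ are $2^{O(\sqrt{\log n\log\log n})}=n^{o(1)}$. Give each of $n$ vertices an independent, uniformly random word of length $k$ over the alphabet $\{\pm1,\dots,\pm q\}$. Two vertices are adjacent in $G$ if in some position one of them has a letter $a$ and the other has $-a$.

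A position is \emph{rich} for a vertex set $S$ if, for at least $q/2$ values $a\in[q]$, both $a$ and $-a$ appear in that position among the words of $S$.

\begin{claim}
With positive probability, both of the following hold.
\begin{enumerate}[(i)]
\item Every set of $10q$ vertices has at least $k/2$ rich positions.
\item No two vertices agree in $j$ positions.
\end{enumerate}
\end{claim}

\begin{claimproof}
Let $|S|=10q$. If a position is not rich for $S$, then fewer than $3q/2$ of the $2q$ letters appear there. This has probability at most $2^{2q}(3/4)^{10q}\le4^{-q}$. So $S$ violates (i) with probability at most $2^k4^{-qk/2}\le2^{-qk/2}\le n^{-10q}$. Summing over $S$, we see that (i) fails with probability at most $1/(10q)!<1/2$. Property (ii) fails with probability at most $\binom n2k^j(2q)^{-j}<1/2$.
\end{claimproof}

Fix words satisfying (i) and (ii). Given a proper colouring of $G$, list the vertices in non-decreasing order of colour, and take $b=\lfloor n/(10q)\rfloor$ disjoint blocks of $10q$ consecutive vertices. By (i) and averaging, there are a position $i$ and a value $a\in[q]$ such that both $a$ and $-a$ appear in position $i$ in at least $b/4$ blocks. From the $\ell$-th of these blocks choose a vertex $z_\ell$ with the letter $(-1)^\ell a$ in position $i$. Every term of odd index is adjacent to every term of even index. In particular consecutive terms are adjacent, so their colours increase strictly. Hence $\zig(G)\ge b/4=n^{1-o(1)}$.

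Now let $T$ be the set of terminals of a clique subdivision in $G$. Start with $T'=T$ and with no position fixed. While some letter appears in some unfixed position for more than $|T'|/(4k)$ vertices of $T'$, replace $T'$ by the set of those vertices and fix that position. If this happens $j$ times, then $|T'|\le1$ by (ii), and so $|T|\le(4k)^j$.

Otherwise the process stops with $|T'|\ge|T|/(4k)^j$. A fixed position creates no edge inside $T'$, and every other position gives each vertex at most $|T'|/(4k)$ neighbours in $T'$. So $G[T']$ has maximum degree at most $|T'|/4$. If $|T'|\ge4$, then $T'$ contains at least $|T'|^2/4$ non-adjacent pairs. The path joining each such pair has an internal vertex of its own, so $|T'|\le2\sqrt n$. In every case $|T|\le2\sqrt n\,(4k)^j=n^{1/2+o(1)}$. \qed

\begin{thebibliography}{99}
\small

\bibitem{AS} N. Alon and J. H. Spencer, \emph{The Probabilistic Method}, 4th edition, Wiley, 2016.

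\bibitem{Catlin} P. A. Catlin, Haj\'os' graph-coloring conjecture: variations and counterexamples, \emph{J. Combin. Theory Ser. B} 26 (1979), 268--274.

\bibitem{DM} H. R. Daneshpajouh and F. Meunier, Box complexes: at the crossroad of graph theory and topology, arXiv:2307.00299.

\bibitem{EJMPQY} H. Echeverr\'ia, A. Jim\'enez, S. Mishra, A. Pastine, D. A. Quiroz and M. Y\'epez, Totally odd subdivisions in Kneser graphs, arXiv:2505.02812.

\bibitem{EF} P. Erd\H os and S. Fajtlowicz, On the conjecture of Haj\'os, \emph{Combinatorica} 1 (1981), 141--143.

\bibitem{FHMNV} F. Frick, K. Hosseini, E. Myzelev, A. Narnapatti and A. Vasileuski, Superpolynomial lower bounds for vertex numbers of real projective space triangulations via a topological Figiel--Lindenstrauss--Milman theorem, arXiv:2609.10402.

\bibitem{FHV} F. Frick, K. Hosseini and A. Vasileuski, A $\mathbb Z_2$-topological framework for sign-rank lower bounds, arXiv:2604.01510.

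\bibitem{GGRSV} J. Geelen, B. Gerards, B. Reed, P. Seymour and A. Vetta, On the odd-minor variant of Hadwiger's conjecture, \emph{J. Combin. Theory Ser. B} 99 (2009), 20--29.

\bibitem{K13} K. Kawarabayashi, Totally odd subdivisions and parity subdivisions: structures and coloring, \emph{Proc. 24th ACM--SIAM Symposium on Discrete Algorithms}, 2013.

\bibitem{KW} D. J. Kleitman and K. J. Winston, On the number of graphs without 4-cycles, \emph{Discrete Math.} 41 (1982), 167--172.

\bibitem{KSSW} M. K\"uhn, L. Sauermann, R. Steiner and Y. Wigderson, Disproof of the Odd Hadwiger Conjecture, preprint, 2025.

\bibitem{LL} C.-H. Liu and J. Luo, Chromatic number of graphs excluding a subdivision of a complete graph, arXiv:2612.15250.

\bibitem{Lovasz} L. Lov\'asz, Kneser's conjecture, chromatic number, and homotopy, \emph{J. Combin. Theory Ser. A} 25 (1978), 319--324.

\bibitem{Mader} W. Mader, Existenz $n$-fach zusammenh\"angender Teilgraphen in Graphen gen\"ugend gro\ss er Kantendichte, \emph{Abh. Math. Sem. Univ. Hamburg} 37 (1972), 86--97.

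\bibitem{MZ} J. Matou\v sek and G. M. Ziegler, Topological lower bounds for the chromatic number: a hierarchy, \emph{Jahresber. Deutsch. Math.-Verein.} 106 (2004), 71--90.

\bibitem{OOW} P. Ossona de Mendez, S. Oum and D. R. Wood, Defective colouring of graphs excluding a subgraph or minor, \emph{Combinatorica} 39 (2019), 377--410.

\bibitem{RSV} B. Reed, K. Smith and A. Vetta, Finding odd cycle transversals, \emph{Oper. Res. Lett.} 32 (2004), 299--301.

\bibitem{SZ} G. Simonyi and A. Zsb\'an, On topological relaxations of chromatic conjectures, \emph{European J. Combin.} 31 (2010), 2110--2119.

\bibitem{S22} R. Steiner, Asymptotic equivalence of Hadwiger's conjecture and its odd minor-variant, \emph{J. Combin. Theory Ser. B} 155 (2022), 45--51.

\bibitem{Steiner} R. Steiner, Hadwiger's conjecture and topological bounds, arXiv:2312.17130.

\bibitem{TW} R. Thomas and P. Wollan, An improved linear edge bound for graph linkages, \emph{European J. Combin.} 26 (2005), 309--324.

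\bibitem{Zhang} G. Zhang, Sharp logarithmic-product bounds for list replicability of sign matrices, arXiv:2611.10408.

\bibitem{Z} R. T. \v Zivaljevi\'c, WI-posets, graph complexes and $\mathbb Z_2$-equivalences, \emph{J. Combin. Theory Ser. A} 111 (2005), 204--223.

\end{thebibliography}

\end{document}
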